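\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\eps}{\varepsilon}

\title{Routing $k$ Agents in $k+O(D)$ Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Transient Multiagent Pathfinding}, $k$ agents enter a graph at their start vertices, move without colliding, and disappear at their destinations. Let $D$ be the largest distance that an agent must cover. Routing the agents one at a time can take $kD$ steps. Bentert, Eiben, Fomin, and Golovach asked whether $2D+k$ steps always suffice.

Our main result is that every instance, on every graph, has a schedule of makespan $k+O(D)$, which can be found in polynomial time. Thus the proposed bound holds once $2$ is replaced by a larger constant.

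The bound with the constant $2$ is false. For every $\eps>0$, there are instances with a fixed number of agents and arbitrarily large $D$ that need $(3-\eps)D$ steps. Finally, $3D+k^{O(1)}$ steps always suffice. So $3$ is the smallest constant $c$ for which a bound of the form $cD+f(k)$ holds.
\end{abstract}

\section{Introduction}

Picture a network of canals so narrow that two boats cannot pass each other. Each boat leaves its boathouse when its skipper chooses and vanishes into another boathouse at the end of its trip. Boats heading the same way can travel bow to stern. When two boats meet head-on, one must retreat to a junction and hide in a side canal. There it blocks a third boat, which must retreat in turn. The skippers can avoid all this by sailing one at a time, but then the number of boats multiplies the length of a trip.

\begin{center}
\fbox{\parbox{0.9\textwidth}{Can the agents always be routed in time proportional to the \emph{sum} of their number and the length of the longest trip?}}
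\end{center}

The canals describe \textsc{Multiagent Pathfinding} (MAPF), the standard discrete model of robot fleets in warehouses~\cite{Stern}, in the variant where agents occupy the graph only while they travel. Bentert, Eiben, Fomin, and Golovach~\cite{BEFG} call this variant \textsc{Transient Multiagent Pathfinding}. It also underlies online MAPF~\cite{Ma}. Write $d_i$ for the distance between the terminals of the $i$-th of $k$ agents, and let $D=\max_i d_i$. Sequential routing has makespan at most $1+\sum_i d_i$, and \cite{BEFG} studies the parameterized complexity of improving on this guarantee. Its first open question is whether makespan $2D+k$ is always attainable. We know of no earlier bound for general graphs that is linear in $D+k$.

Such bounds are classical in packet routing, where vertices have buffers and packets can cross on an edge. Greedy scheduling along shortest paths takes $D+k-1$ steps~\cite{CKMP,MP}. Leighton, Maggs, and Rao~\cite{LMR} replace $k$ by the congestion, up to a constant factor, and there are bufferless versions with polylogarithmic overhead~\cite{BMM}. Disser, Klimm, and L\"ubbecke~\cite{DKL} forbid crossings on the segments of a path, but let vehicles wait between segments. Within MAPF, an additive bound is known for unlabeled agents~\cite{YL}, who never need to pass each other. For labeled agents, there are strong bounds on particular graphs, such as grids~\cite{Demaine} and random cubic graphs~\cite{MY}.

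\paragraph{Example.}
Let the graph be a path of length $D$. One agent travels from right to left, and $k-1$ agents travel from left to right. Sequential routing takes about $kD$ steps. If the $k-1$ agents move as one train and the remaining agent goes last, the makespan is $2D+k-1$.

\paragraph{Our contribution.}
We prove the proposed bound up to the constant in front of $D$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that every instance of \textsc{Transient Multiagent Pathfinding} has a schedule of makespan at most $k+cD$. Such a schedule can be computed in deterministic polynomial time.
\end{theorem}

The coefficient of $k$ is optimal, because all agents may have the same start vertex.

\medskip\noindent\emph{Overview of the proof of Theorem~\ref{thm:main}.}
Three long paths with a common end act as three stacks, on which agents can wait and overtake each other. We place such \emph{hubs} at junctions and let the paths between them alternate direction. A long or busy path needs large hubs at its ends. But a large hub delays everybody who touches it, and so it forces its neighbors to be large as well.

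We first reduce to instances in which, locally, the agents follow only $D^{1/10}$ different paths. The agents on each path are interchangeable, so we can spread them evenly over $D$ steps. The space needed at a junction is then the rate of traffic times the waiting time. We choose the hubs greedily, from large to small, and charge each hub to this demand. At a small constant rate, a hub creates only a fraction of the demand charged for it. Hence the sizes of the hubs along a path sum to $O(D)$, with no loss for the number of scales.

Sorting $g$ agents on three stacks takes $\Omega(g\log g)$ moves, which we cannot afford. We therefore build a periodic timetable in which a hub only ever merges a constant number of sorted sequences. This gives makespan $O(k+D)$. To bring the coefficient of $k$ down to $1$, we route many disjoint groups in parallel for as long as possible. What remains is either sparse or passes through a constant number of vertices.

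\medskip
The constant in Theorem~\ref{thm:main} cannot be $2$, so the question of \cite{BEFG}, as asked, has a negative answer.

\begin{theorem}\label{thm:lower}
For every $\eps>0$, there is a number $k$ and there are instances with $k$ agents and arbitrarily large $D$ in which every schedule has makespan at least $(3-\eps)D$.
\end{theorem}

Our value of $c$ is enormous. When $D$ is large compared with $k$, however, we match the lower bound.

\begin{theorem}\label{thm:three}
Every instance has a schedule of makespan at most $3D+O(k^7)$.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{ll}
\toprule
\textbf{Bound on the makespan} & \textbf{Status}\\
\midrule
$1+\sum_i d_i$ & true \cite{BEFG}\\
$k+O(D)$ & true (Theorem~\ref{thm:main})\\
$3D+k^{O(1)}$ & true (Theorem~\ref{thm:three})\\
$2D+k$, or any $(3-\eps)D+f(k)$ & false (Theorem~\ref{thm:lower})\\
\bottomrule
\end{tabular}
\caption{Bounds for all instances of \textsc{Transient Multiagent Pathfinding}.}
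\label{tab:summary}
\end{table}

Table~\ref{tab:summary} collects these results. Theorem~\ref{thm:main} also applies to classical MAPF, where agents stay in the graph throughout, provided the instance is \emph{well-formed}~\cite{Cap}. This means that the terminals are distinct and every agent has a path that avoids the terminals of the others.

\begin{corollary}\label{cor:more}
\emph{(a)} A well-formed instance of classical MAPF whose terminal-avoiding paths have length at most $D$ has a schedule of makespan $k+O(D)$.

\emph{(b)} For any numbering of the agents, a transient instance has a schedule in which every agent $i$ arrives by time $O(d_i+i)$.
\end{corollary}

Several of our tools are standard. We borrow consistent shortest paths from work on distance preservers~\cite{CE}, ball growing from sparse partitions~\cite{AP}, and shifted Voronoi cells from~\cite{MPX}. Rearrangement by stacks is classical~\cite{Tarjan}, and the greedy choice of hubs is a Vitali-type covering argument. The lower bound glues graphs along a hypergraph of large girth, as is usual in Ramsey theory.

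\section{Preliminaries}

An instance consists of a connected undirected graph $G$ and $k$ agents. Agent $i$ has a start vertex $s_i$ and a destination $t_i\ne s_i$, called its \emph{terminals}, and $d_i=\dist(s_i,t_i)$. Different agents may share terminals.

In a \emph{schedule}, each agent appears at its start vertex at a nonnegative integer time. In each later step it waits or moves along an edge, until it reaches its destination and disappears. No two agents may occupy the same vertex at the same time or traverse the same edge in the same step. The \emph{makespan} is the time of the last arrival.

Two schedules can be run one after the other at the cost of one extra step. Schedules in vertex-disjoint subgraphs can be run in parallel. If one of our constructions brings an agent to its destination early, we remove the agent at that moment, which creates no conflict.

Number the edges and give the $j$-th edge the length $1+2^{-j}$. Shortest paths for these lengths are unique, and they are shortest paths of $G$. We call them \emph{canonical}. Subpaths of canonical paths are canonical, so two canonical paths that meet intersect in a path. The canonical paths from one vertex form a tree.

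In a union of canonical paths, the \emph{nodes} are the ends of these paths and the vertices of degree at least three. A \emph{corridor} is a path between two nodes with no internal node. Each corridor lies in one of the given paths. A node on a given path $P$ is an end of $P\cap Q$ for some given path $Q$. Hence a union of $p$ canonical paths has $O(p^2)$ nodes and corridors.

A \emph{$T$-tripod} consists of three paths of length $T$, its \emph{legs}, that share one end, its \emph{center}, and are otherwise disjoint. Suppose that a tree contains a tripod and is rooted at its center. For $i=2,3$, \emph{side} $i$ is the component of the tree minus the root that meets leg $i$. All other vertices form side $1$.

\section{Basic observations}

Agents that all pass through one vertex of a tree can be routed at the rate of one per step.

\begin{lemma}\label{lem:common}
Consider a tree of depth at most $R$ and $g$ agents whose paths in the tree all contain the root. They can be routed in the tree with makespan at most $g+4R$.
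\end{lemma}

\begin{proof}
Number the components of the tree minus the root by $1,2,\dots$, and give the root the number $0$. First take the agents whose start has a larger number than their destination. Sort them by increasing start number. Let them pass the root at times $R,R+1,\dots$, without ever waiting. Every agent that leaves a component reaches the root before any agent that enters this component, so there is no conflict. Then route the other agents in the same way, by decreasing start number.
\end{proof}

A \emph{stack} on a leg of a tripod is a sequence of agents at distances $1,\dots,j$ from the center, with the top at distance $1$. By shifting the whole stack, we can in one step pop its top agent to the center or push an agent from the center. Two orders of a set of agents are \emph{$p$-close} if the set splits into $p$ classes on each of which the orders are equal or opposite.

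\begin{lemma}\label{lem:stack}
A stack of $g\le T$ agents on a $T$-tripod can be turned, in $O(pg)$ steps, into a stack in any $p$-close order on any chosen leg.
\end{lemma}

\begin{proof}
Moving a block of agents to another leg reverses it, and moving it around all three legs reverses it in place. We treat the classes one at a time. Suppose that the treated classes lie on leg $2$ in the target order and the others lie on leg $1$ in the original order.

Empty leg $1$, sending the next class to leg $3$ and the rest to leg $2$. Return the rest to leg $1$. Reverse leg $3$ if necessary, merge legs $2$ and $3$ onto leg $1$, and return the merged block to leg $2$. This takes $O(g)$ steps per class.
\end{proof}

\begin{lemma}\label{lem:load}
Let a tree of depth at most $R$ contain a $T$-tripod centered at its root. Any $g\le T$ agents that start in the tree can be brought to a stack, in any given order, in $O(R+g)$ steps. Likewise, a stack of $g$ agents can be delivered to destinations in the tree in $O(R+g)$ steps.
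\end{lemma}

\begin{proof}
For $i=1,2,3$, move the current stack off leg $i$. Let the agents that start on side $i$ walk to the root, arriving two steps apart in the given order, and push them. Finish by Lemma~\ref{lem:stack} with $p=3$. Reversing time gives the second statement.
\end{proof}

\section{Routing in $k+O(D)$ steps}

In this section we prove Theorem~\ref{thm:main}. Throughout, $D$ is an upper bound on the distances $d_i$, and $c_0=10^{121}$. We first describe the infrastructure that we want and show how to operate it. Then we construct it.

Let $M$ be a power of two. A \emph{hub system} consists of hubs and links.
\begin{itemize}
\item The \emph{hubs} are vertex-disjoint rooted trees in $G$. A hub $H$ has a \emph{size} $T_H$, which is a power of two with $M\le T_H\le D$. It has depth at most $8T_H$ and contains a $T_H$-tripod centered at its root.
\item A \emph{link} $e$ is a path of length $L_e\ge M$ between two different hubs $H$ and $H'$. Its internal vertices lie in no hub and in no other link. Its \emph{cost} is $c(e)=L_e+T_H+T_{H'}$. It is \emph{short} if $L_e<\max\{T_H,T_{H'}\}$.
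\end{itemize}
A \emph{convoy} is a set of at most $D/M$ agents. An \emph{itinerary} for it is a path, possibly a single hub, in the multigraph of hubs and links. For a convoy $C$, let $c_C(H)$ be the largest cost of a link at $H$ on its itinerary, or $0$ if there is none.

\begin{lemma}\label{lem:hubs}
There is an absolute constant $\delta>0$ with the following property. Consider a hub system and convoys whose itineraries each have total cost at most $B$. Suppose that
\begin{itemize}
\item[(H1)] for every hub $H$ and every $T\ge T_H$, short links join $H$ to at most $529$ hubs of size $T$;
\item[(H2)] every convoy shares a hub with at most $\delta M$ convoys, itself included;
\item[(H3)] for every hub $H$, we have $\sum_C c_C(H)\le\delta MT_H$, and the itineraries of at most $\delta T_H$ agents begin or end at $H$.
\end{itemize}
If the agents are stacked at their first hubs in a suitable order, then they can be moved to stacks at their last hubs in $O(B+D)$ steps.
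\end{lemma}

\begin{proof}
Fix a power of two $u$ so large that, with $\chi=529\log_2u+1$, the odd number $m=3(36\chi^2+1)$ is at most $u$. Fix powers of two $h\ge18mu^2+2$ and $\ell\ge12mu$. We will choose $\delta\le1/(h\ell)$, so $h\ell$ divides $M$ by (H2).

\medskip\noindent\emph{Clocks.}
The \emph{unit} $\sigma_H$ of a hub is the least power of $u$ that is at least $9T_H$. At most $\log_2u$ sizes have the same unit. Color the hubs greedily by decreasing size, so that hubs with equal units that are joined by a short link get different colors. By (H1), $\chi$ colors suffice.

A hub $H$ divides time into \emph{blocks} of length $u\sigma_H$ and groups them into \emph{phases} of three blocks. Each phase has one of six \emph{modes}: sending or receiving, on side $1$, $2$, or $3$. In the middle block of the phase, the hub is \emph{open} for this mode. The sequence of modes depends only on the color and has a period of $m/3$ phases. We choose these sequences so that any two different colors take any given pair of modes in some phase. There are enough phases to reserve one for each such requirement.

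Consider a link $e$ directed from $H$ to $H'$, and let $\sigma=\max\{\sigma_H,\sigma_{H'}\}$. All agents that cross $e$ in this direction will make the same journey from root to root. They do not wait inside the two hubs, and they wait at most $h-2$ steps at each internal vertex of $e$. Let $p_e$ be the duration of this journey. A time $t$ is \emph{good} if $H$ is open for sending at time $t$ and $H'$ is open for receiving at time $t+p_e$, each on the side where $e$ ends.

\begin{claim}\label{cl:good}
The waiting can be chosen so that $p_e=O(c(e))$, $M$ divides $p_e$, and for every $t\ge0$, one of the times $t+j\sigma$ with $0\le j<2mu$ is good.
\end{claim}

\begin{proof}
Suppose first that the units are equal and $e$ is not short. Both hubs have period $mu\sigma<9mu^2L_e\le(h-2)(L_e-1)$. So we can give $p_e$ any residue modulo this period. Choose it so that adding $p_e$ maps a suitable open block of $H$ onto a suitable open block of $H'$. Then $\sigma$, and hence $M$, divides $p_e$.

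In the other cases, round the length of the journey up to a multiple of $M$. This is possible because $L_e\ge M$.

If the units are equal and $e$ is short, then $p_e\le2\sigma$ and the colors differ. In some phase both hubs have the required modes. Take $j$ such that $t+j\sigma$ lies in the first $\sigma$ steps of its middle block.

If the units differ, then the hub with the larger unit is suitably open for $u$ consecutive values of $j$. The number $\sigma$ is the block length of the other hub times a power of two. Since $m\le u$ is odd, these values of $j$ hit all $m$ blocks in the period of the other hub. One of them is therefore good.
\end{proof}

\noindent\emph{The timetable.}
By (H2), we can greedily give each convoy a multiple $\rho<M$ of $h\ell$ such that convoys sharing a hub get different values. For a link $e$, let $\sigma_e$ be the least multiple of $\sigma$ that is at least $2mu\sigma$ and at least $p_e$ for both directions. Then $\sigma_e=O(c(e))$.

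Each agent has a \emph{nominal time} at every hub of its itinerary. At the first hub, the agents of a convoy have the nominal times $\rho,\rho+M,\rho+2M,\dots$. Crossing a link $e$ increases the nominal time by $p_e+8\sigma_e$. So all nominal times of the convoy are congruent to $\rho$ modulo $M$, and they are $O(B+D)$.

Suppose that an agent has nominal time $\theta$ at $H$ and leaves along $e$. Choose $0\le i<6$ such that $\theta+i\sigma_e$, taken modulo $6\sigma_e$, lies in $[0,\sigma_e)$ for one direction of $e$ and in $[3\sigma_e,4\sigma_e)$ for the other. Choose $j$ by Claim~\ref{cl:good} for $t=\theta+i\sigma_e$. Define the \emph{lane} $y=2mui+j<\ell$. The agent leaves the root of $H$ at time
\[
\theta+i\sigma_e+j\sigma+yh .
\]
All the intervals above have endpoints divisible by $M$, and $\rho+yh<M$. Hence the last term does not move the time out of any of them. The agent reaches the next root before its next nominal time.

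\medskip\noindent\emph{Moving agents do not conflict.}
Modulo $6\sigma_e$, the journeys across $e$ take place in $[0,3\sigma_e)$ in one direction and in $[3\sigma_e,6\sigma_e)$ in the other. So opposite agents never meet on a link.

The departure times at a root are distinct multiples of $h$. Indeed, the residue modulo $M$ determines the convoy and the lane, and agents with the same convoy and lane have different nominal times and the same shift. The same holds for arrival times. So agents on a link in the same direction are at least $h$ steps apart and do not collide.

Inside a hub, the agents of one phase all move toward the root or all move away from it. They never wait, and they pass the root at different times, so they do not collide. They use only the root and one side. They are in transit inside the hub only during the middle block and the $8T_H<\sigma_H$ steps before and after it.

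\medskip\noindent\emph{Waiting agents.}
An agent that enters $H$ by $e$ and leaves by $e'$ is stored at $H$ only during $[\theta-8\sigma_e,\theta+8\sigma_{e'}]$. Thus a convoy $C$ passing through $H$ has $O(c_C(H)/M)$ agents there at any time. By (H3), $H$ stores $O(\delta T_H)$ agents at any time. We keep them in one stack, on a leg outside the side used in the current phase. Arriving agents are pushed and departing agents are popped. It remains to put the departing agents on top in the right order.

The \emph{key} of an agent at $H$ is its nominal time modulo $\sigma_H$. We order agents by key, breaking ties in a fixed way, and we start with stacks in this order. Modulo $\sigma_H$, an arrival or departure time equals the key plus $yh$, where $y$ is the lane, and this sum is less than $\sigma_H$. Split the arrivals, or the departures, of a phase by their lane and by the interval $[a\sigma_H,(a+1)\sigma_H)$ in which they pass the root. This gives at most $u\ell$ classes. In each class, the order in time is the order by key.

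At the beginning of a phase, we rearrange the stack so that the departures of this phase are on top, in order of departure, and the other agents lie below them in order of key. Both the old and the new order are $(u\ell+1)$-close to the order by key. So they are $(u\ell+1)^2$-close to each other. For small $\delta$, the agents fit on a leg, and Lemma~\ref{lem:stack} completes the rearrangement in the first half of the first block. No agent is in transit inside the hub at that time.
\end{proof}

For the next two lemmas, let $q=D^{1/20}$, and let $\tau$ be the largest power of $32$ with $\tau\le D/32$. We construct a hub system when the terminals are close to a locally small set of tripods.

\begin{lemma}\label{lem:centers}
Let $D$ be sufficiently large and let $5D\le r\le c_0D$. Suppose that there is a set of vertices, called \emph{depots}, such that
\begin{itemize}
\item[(i)] any two depots are more than $2r$ apart, and every terminal is within distance $3r$ of a depot;
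\item[(ii)] every depot $x$ is the center of a $\tau$-tripod $Y_x$ that is a union of at most four canonical paths;
\item[(iii)] every ball of radius $400r$ contains at most $q$ depots and the starts of at most $D$ agents.
\end{itemize}
Then there is a schedule of makespan $O(D)$.
\end{lemma}

\begin{proof}
Let $\alpha=\delta/264$ and $\gamma=\alpha/(1000c_0)$. Let $M$ be the least power of two with $M\ge q^3$, and let $T_0$ be the least power of $32$ with $T_0\ge q^{10}$. Note that $q^4T_0=o(D)$. A vertex set is \emph{local} if it lies in a ball of radius $100r$.

\medskip\noindent\emph{Convoys.}
Assign every vertex to its nearest depot, breaking ties by a fixed order. The \emph{guide} of an agent is the canonical path from the depot of its start to the depot of its destination. It has length at most $7r$. Split the agents with the same guide into convoys of $\lfloor D/M\rfloor$ agents and at most one smaller convoy.

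By (iii), a local set meets at most $q^2$ guides, and these belong to at most $2M+q^2\le3M$ convoys. Distribute the convoys of each guide evenly among $\lceil6/\gamma\rceil$ batches. We route the batches one after another, and from now on we consider one batch. Since $\gamma M/2+q^2\le\gamma M$,
\begin{equation}\label{eq:local}
\text{every local set meets the guides of at most $\gamma M$ convoys.}
\end{equation}

In particular, at most $\gamma D\le\delta\tau$ agents start or end at any one depot. The vertices assigned to a depot $x$ and within distance $3r$ of it have a spanning tree of depth at most $3r+\tau$ that contains $Y_x$. These trees are disjoint. By Lemma~\ref{lem:load}, we can stack all agents at their first depots, in any order, in $O(D)$ steps. We can deliver them from their last depots in the same time. So it suffices to construct a hub system for Lemma~\ref{lem:hubs}, with $B=O(r)$, in which each $Y_x$ is the tripod of a hub of size $\tau$.

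\medskip\noindent\emph{The network.}
Let $N$ be the union of the guides and the tripods $Y_x$. A local set meets $O(q^2)$ of these canonical paths. Hence it contains $O(q^4)$ nodes, which are incident with $O(q^6)$ corridors.

The \emph{reduced length} of a corridor is $0$ if its length is less than $3M$, and is its length otherwise. Let $d$ be the resulting distance between nodes, and let $B_d(z,a)$ be the set of nodes $v$ with $d(z,v)\le a$. The corridors of reduced length $0$ incident with a local set have total length $O(q^9)\le T_0$. Consequently,
\begin{equation}\label{eq:reduced}
\text{a path of $N$ with reduced length $a\le50r$ has length at most $a+T_0$.}
\end{equation}
Indeed, this is clear if the path has length at most $60r$. Otherwise, its initial part up to the first node beyond length $60r$ is local and has reduced length more than $50r$, which is impossible. The sets to which we apply \eqref{eq:local} below are local by \eqref{eq:reduced}.

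\medskip\noindent\emph{Cores.}
For each convoy $C$, we maintain a \emph{list}, initially the nodes of its guide in order. We also maintain a \emph{weight} $w_C(e)$ for each corridor $e$ of the guide, initially the length of $e$. For a set $U$ of nodes, let $w_C(U)$ be the largest weight of a corridor of the guide with an end in $U$, or $0$ if there is none. The \emph{demand} of $U$ is
\[
\mu(U)=\alpha T_0|U|+\frac1M\sum_C w_C(U).
\]

A \emph{core} $A$ consists of a node $z_A$ and a size $T_A$. Its \emph{zone} is $Z_A=B_d(z_A,6T_A)$. When we create $A$, it \emph{claims} all unclaimed nodes of its zone. Then we update every convoy whose list contains a newly claimed node. Let $v$ and $v'$ be the first and the last such entry. We delete all entries strictly between them. We also raise the weights of the corridor before $v$ and the corridor after $v'$ to $T_A$, if these corridors exist and their weights are smaller.

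We first create a core of size $\tau$ at every depot. Then we run rounds $T=\tau,\tau/32,\dots,T_0$. In round $T$, as long as some unclaimed node $z$ has $\mu(B_d(z,T))\ge\alpha T$, we create a core of size $T$ at $z$.

In the last round every unclaimed node qualifies, so all nodes are claimed in the end. Two depots have $d$-distance at least $r\ge160\tau$, so each depot is claimed by its own core. Sizes never increase from one core to the next, and hence different cores satisfy
\begin{equation}\label{eq:sep}
d(z_A,z_{A'})>6\max\{T_A,T_{A'}\}.
\end{equation}
From now on, $w_C$ and $\mu$ denote the final values. As weights only grow, every core $A$ that is not at a depot has $\mu(B_d(z_A,T_A))\ge\alpha T_A$.

\begin{claim}\label{cl:demand}
Every core $A$ satisfies $\mu(B_d(z_A,32T_A))\le33\alpha T_A$.
\end{claim}

\begin{proof}
If $T_A<\tau$, then $z_A$ was unclaimed at the end of round $32T_A$. At that moment the demand of this ball was less than $32\alpha T_A$. Afterwards, weights were raised only to values at most $T_A$. By \eqref{eq:local}, this adds at most $\gamma T_A$.

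If $T_A=\tau$, we use that all weights are at most $7r$. The demand is then at most $O(q^4T_0)+7\gamma r\le33\alpha\tau$.
\end{proof}

\begin{claim}\label{cl:total}
For every guide, the cores whose zones meet it have total size at most $8r$.
\end{claim}

\begin{proof}
Let $F$ be the largest such total, and consider a guide that attains it. By (i), at most eight of its cores are at depots. They contribute at most $8\tau\le r$.

For the other cores, the balls $B_d(z_A,T_A)$ are disjoint by \eqref{eq:sep}, and their union is local. Their demands sum to at least $\alpha(F-r)$. Each corridor has an end in at most two of these balls. Every convoy has $\sum_e w_C(e)\le7r+2F$, because a core raises at most two of its weights, and does so only if its zone meets the guide. By \eqref{eq:local},
\[
\alpha(F-r)\le O(q^4T_0)+2\gamma(7r+2F)\le\alpha r+\tfrac{\alpha}{4}(7r+2F).
\]
This gives $F\le8r$.
\end{proof}

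\noindent\emph{Hubs and links.}
Let $\eta_A(v)=6T_A-d(z_A,v)$. The \emph{cell} of $A$ consists of the nodes $v$ for which $A$ maximizes $\eta_A(v)$, with ties going to the earliest core. Every node is in a zone, so the cell of $A$ lies in $Z_A$. By \eqref{eq:sep}, it contains $B_d(z_A,3T_A)$. If it contains $v$, then by the triangle inequality it contains all nodes of a $d$-shortest path from $z_A$ to $v$. The two ends of a corridor of reduced length $0$ are in the same cell.

Every $z_A$ is the center of a $T_A$-tripod in $N$. For a depot $x$, take $Y_x$. Any other $z_A$ is outside the zones of the depots, so it lies on no $Y_x$. It is therefore an internal vertex of a guide $P$, and another guide $Q$ leaves $P$ at $z_A$. Since $P\cap Q$ is a path, $Q$ does not return to $P$. This gives three paths from $z_A$ to depots that share only $z_A$. Each is longer than $6\tau\ge T_A$.

Take the union of this tripod and $d$-shortest paths from $z_A$ to all nodes of the cell. By \eqref{eq:reduced}, these paths have length at most $7T_A$. So the union has a spanning tree of depth at most $8T_A$ that contains the tripod. This tree is the hub of $A$, and its size is $T_A$.

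Consider a corridor between two cells. Its length $L$ is at least $3M$. All nodes of the tripod of $A$ lie in the cell of $A$, but a leg may end inside this corridor. Suppose that the leg enters the corridor after $a$ edges. The other end of the corridor is outside $B_d(z_A,3T_A)$, so $L>3T_A-a\ge3(T_A-a)$. Thus each of the two hubs takes less than a third of the corridor. We make the remaining part a link. This defines a hub system.

\medskip\noindent\emph{Condition (H1).}
Consider the hubs of size $T\ge T_H$ that are joined to $H$ by short links. The corresponding corridors are shorter than $3T$, so the roots of these hubs are within $d$-distance $15T$ of the root of $H$. At most one of the roots is a depot. If $z$ is one of them, then all their balls $B_d(z_A,T)$ lie in $U=B_d(z,31T)$.

These balls are more than $4T$ apart by \eqref{eq:sep}. Any two nodes of $U$ are within distance $63T$ in $G$ by \eqref{eq:reduced}. A guide is a shortest path, so it meets at most $16$ of the balls. Their demands therefore sum to at most $16\mu(U)\le528\alpha T$, by Claim~\ref{cl:demand}. Hence there are at most $529$ such hubs.

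\medskip\noindent\emph{Itineraries and conditions (H2) and (H3).}
At any moment, two consecutive entries of a list are either joined by a corridor of the guide or are the first and the last entry chosen for one core. A later core deletes both entries of such a pair or neither. So in the final list of a convoy $C$, the entries claimed by any one core are consecutive, and there are at most two of them.

Let $v$ and $v'$ be consecutive entries claimed by different cores $A$ and $A'$. They are joined by a corridor $e$ with $w_C(e)\ge\max\{T_A,T_{A'}\}$. Define a \emph{stage} as the walk that follows a $d$-shortest path from $z_A$ to $v$, then $e$, and then a $d$-shortest path from $v'$ to $z_{A'}$. The stages form a walk between the two depots of $C$. Record the cells and links that it uses, and erase loops. This is the itinerary of $C$.

Let $y$ be a node on the path from $z_A$ to $v$, and suppose that $y$ is in the cell of $A''$. Then
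\[
\eta_{A''}(v)\ge\eta_{A''}(y)-d(y,v)\ge\eta_A(y)-d(y,v)=\eta_A(v)\ge0 .
\]
So $v\in Z_{A''}$. As $v$ was claimed by $A$, the core $A''$ was not created before $A$, and $T_{A''}\le T_A$. The same argument applies to $v'$. Thus every hub on the stage has size at most $w_C(e)$ and has an end of $e$ in its zone.

Every link on the stage has length at most $6w_C(e)$, and hence cost at most $8w_C(e)$. For the hub $H$ of any core $A$, this gives $c_C(H)\le8w_C(Z_A)$. By Claim~\ref{cl:demand},
\[
\sum_C c_C(H)\le8M\mu(Z_A)\le264\alpha MT_A=\delta MT_H .
\]
The second part of (H3) was shown above. The guide of $C$ meets the zone of every hub on its itinerary, so (H2) follows from \eqref{eq:local}.

Finally, by Claim~\ref{cl:total}, the hubs on an itinerary have total size at most $8r$, and the walk has reduced length at most $7r+12\cdot8r$. So $B=O(r)$, and Lemma~\ref{lem:hubs} applies.
\end{proof}

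Next we show how to find depots whenever the agents are not too crowded.

\begin{lemma}\label{lem:sparse}
Suppose that $D/2<d_i\le D$ for all $i$, and that every ball of radius $c_0D$ contains the starts of at most $D$ agents. Then there is a schedule of makespan $O(D)$.
\end{lemma}

\begin{proof}
The canonical path of an agent meets those of fewer than $D$ other agents. So the agents split into $D$ groups with disjoint paths, which gives makespan $O(D^2)$. We may therefore assume that $D$ is large.

For a vertex $v$, let $S_v$ be the tree of canonical paths from $v$ of length at most $4D$. Call agent $i$ \emph{plain} if $S_{s_i}$ contains no $\tau$-tripod.

\medskip\noindent\emph{Plain agents.}
Take a maximal set $Z$ of their starts with pairwise distances more than $D$. Assign each plain agent to some $z\in Z$ within distance $D$ of its start. For $z\in Z$, let $P_z$ be a longest path in $S_z$. It has length at most $8D$. Every vertex of $S_z$ is at tree distance less than $\tau$ from $P_z$, since otherwise the maximality of $P_z$ gives a $\tau$-tripod.

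It follows that at most $16$ vertices of $Z$ lie within distance $4D$ of $z$. Color $Z$ with $16$ colors so that vertices within distance $4D$ get different colors. An agent assigned to $z$ has its path in $S_z$ at depth at most $2D$. So the trees of one color can be used in parallel.

Each such path shares more than $D/2-2\tau$ edges with $P_z$. Hence it contains one of $O(1)$ evenly spaced vertices of $P_z$. At most $D$ agents are assigned to $z$, and $O(1)$ applications of Lemma~\ref{lem:common} route them in $O(D)$ steps.

\medskip\noindent\emph{The other agents.}
For each of them, choose a $\tau$-tripod in $S_{s_i}$ and call its center the \emph{anchor} of the agent. This tripod is a union of at most four canonical paths, since at most one leg leaves the center toward the root.

For $0\le j\le40$, let $r_j=5D\cdot1000^j$. Let $n_j(i)$ be the number of agents whose anchors are within distance $r_j$ of the anchor of $i$. Then $1\le n_0(i)\le\dots\le n_{40}(i)\le D$. So there are integers $j<40$ and $a\le40$ with
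\[
D^{a/40}\le n_j(i)\quad\text{and}\quad n_{j+1}(i)\le D^{(a+2)/40}.
\]
Split the agents into $O(1)$ classes according to $(j,a)$.

For one class, put $r=r_j$ and take as depots a maximal set of its anchors with pairwise distances more than $2r$. Every terminal of the class is within distance $2r+5D\le3r$ of a depot. The balls of radius $r$ around the depots are disjoint, and each contains the anchors of at least $D^{a/40}$ agents. So at most $D^{2/40}=q$ depots lie within distance $800r$ of any depot. Lemma~\ref{lem:centers} now routes the class in $O(D)$ steps.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Group the agents by the power of two $D'$ with $D'/2<d_i\le D'$, and route the groups one after another. The numbers $D'$ sum to $O(D)$.

Splitting each group into batches of $D'$ agents and applying Lemma~\ref{lem:sparse} already gives a linear bound. That is, there is a constant $c_1$ such that
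\begin{equation}\label{eq:weak}
\text{every instance has a schedule of makespan at most $c_1(D+k)-1$.}
\end{equation}

To improve the coefficient of $k$, it suffices to consider one group. So assume that $D/2<d_i\le D$ for all $i$. Let $R=(3c_0+3)D$ and $p=\lceil c_1(2R+D)/D\rceil=O(1)$. A tree in $G$ is \emph{rich} if it has diameter at most $2R$ and contains both terminals of at least $D$ agents not yet routed.

Whenever the procedure below finds $p$ disjoint rich trees, we route $D$ agents inside each of them, in parallel. By \eqref{eq:weak}, this disposes of $pD$ agents in at most $pD$ steps. We then restart the procedure. It remains to describe a run in which this does not happen.

A ball of radius $c_0D$ is \emph{crowded} if it contains the starts of more than $D$ agents. Choose a maximal family of crowded balls whose centers are pairwise more than $(2c_0+2)D$ apart. The breadth-first trees of depth $(c_0+1)D$ at these centers are disjoint and rich, so there are fewer than $p$ centers. An agent that starts in a crowded ball has both terminals within distance $R$ of one center. Assign it to the breadth-first tree of depth $R$ at that center. The unassigned agents can be routed in $O(D)$ steps by Lemma~\ref{lem:sparse}.

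In each of these trees, repeatedly mark a deepest vertex whose subtree contains both terminals of at least $D$ agents assigned to the tree, and cut off this subtree. The subtrees are disjoint and rich, so fewer than $p$ vertices are marked.

The assigned agents whose tree paths contain a marked vertex are routed by Lemma~\ref{lem:common}, once for each marked vertex. This takes one step per agent plus $O(pR)$ steps. The others lie in the components obtained by deleting the marked vertices, with fewer than $D$ agents in each. By \eqref{eq:weak}, they can be routed in parallel in $O(R)$ steps. We treat the trees one after another.

The total makespan is $k+O(p^2R)=k+O(D)$. Every choice in this section is greedy or is a shortest-path computation, so the schedule can be found in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
For (a), first route the agents whose paths have length at most two, starting one per step. Then delete all terminals. Apply Theorem~\ref{thm:main} in each component, routing every remaining agent from the second to the second-to-last vertex of its path. Before and after this trip, the agent waits at its own terminals.

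For (b), let group $j$ consist of the agents with $2^{j-1}<d_i+i\le2^j$. It has at most $2^j$ agents, with distances at most $2^j$. Route the groups in increasing order.
\end{proof}

\section{The case of few agents}

In this section we prove Theorem~\ref{thm:three}. We first route the agents in a coarse model where junctions have unlimited capacity. Then we simulate this model, stopping all traffic whenever agents have to be rearranged.

Let $N$ be the union of the canonical paths of the agents, and let $\Lambda=5k$. Starting at one end of each corridor, cut off consecutive \emph{segments} of length $\Lambda$ for as long as possible. Delete the edges and internal vertices of the segments, and call the remaining components \emph{places}. A place is \emph{special} if it contains a node. There are $O(k^2)$ special places, with $O(k^3)$ vertices in total. Every other place is a single vertex between two segments.

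Agents with both terminals in one place are routed first, one at a time, in $O(k^4)$ steps. Let $N'$ be the multigraph of places and segments. Each remaining agent has a path in $N'$ of length at most $\Delta=\lfloor D/\Lambda\rfloor$. A \emph{junction} is a vertex of $N'$ of degree at least three.

In a \emph{coarse schedule}, agents appear at integer times, follow these paths, and wait only at junctions. They may share vertices and edges, with two exceptions. No two agents may traverse an edge in opposite directions in the same step. No two agents may pass through a non-junction in opposite directions at the same time, where passing means arriving and continuing.

\begin{lemma}\label{lem:coarse}
There is a coarse schedule of makespan at most $3\Delta$.
\end{lemma}

\begin{proof}
In a component without junctions, send the agents of one direction at time $0$ and the others at time $\Delta$. Split the other components at the junctions into paths, called \emph{tracks}. This splits the path of each agent into \emph{trips}. A trip is \emph{through} if it starts and ends at junctions, \emph{first} if only its end is a junction, \emph{last} if only its start is a junction, and \emph{inner} otherwise.

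We schedule each track separately within $[0,3\Delta]$, so that
\begin{itemize}
\item a first trip of length $x$ ends by time $3x$;
\item a through trip of length $L$ can be made within any interval $[t,t+3L]\subseteq[0,3\Delta]$;
\item a last trip of length $x$ starts no earlier than $3\Delta-3x$.
\end{itemize}
Then every agent reaches each junction by three times the distance it has covered, and the lemma follows. Number the vertices of a track $0,\dots,L$ from left to right.

\medskip\noindent\emph{Case 1: $L>\Delta$.}
There are no through trips. A trip of length $x$ starts at the following time.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & first & inner & last\\
\midrule
rightward & $0$ & $0$ & $3\Delta-x$\\
leftward & $x$ & $\Delta$ & $3\Delta-2x$\\
\bottomrule
\end{tabular}
\end{center}
The rightward trips that start at time $0$ end by time $\Delta$. The only leftward trips that start before $\Delta$ are first trips. Such a trip starts at position $x$ at time $x$, when no rightward agent is to its left.

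The rightward last trips start at time $2\Delta$ or later. The only leftward trips that end after $2\Delta$ are last trips. Such a trip ends at position $L-x$ at time $3\Delta-x$, when no rightward agent is to its right. So no two trips cross.

\medskip\noindent\emph{Case 2: $L\le\Delta$.}
Write $3\Delta=mL+a+b$ with integers $m\ge3$ and $0\le a,b\le L/2$. Imagine a shuttle that leaves position $0$ at time $a$ and makes $m$ runs back and forth without stopping. Through trips and inner trips move with the shuttle. Every interval $[t,t+3L]\subseteq[0,3\Delta]$ contains a full run in each direction.

Consider a first trip from position $y$. It starts at time $0$ if it goes left and $y\le a$, or if it goes right and $y\ge a$. Otherwise it starts at time $a+y$, when the shuttle first reaches $y$. In the latter case, a leftward trip ends at time $a+2y\le3y$, and a rightward trip ends at time $a+L\le3(L-a)\le3(L-y)$.

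The trips that start at time $0$ move apart and precede the first run. The other first trips either follow the first run, or lie between the first two runs and are parallel to the second. Last trips are scheduled symmetrically, with time reversed and $b$ in place of $a$. They lie after run $m-1\ge2$. So no two trips cross.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
At each end of a segment, call the vertices at distances $1,\dots,k$ from that end the \emph{inner bay}, and those at distances $k+1,\dots,2k$ the \emph{outer bay}. We maintain the following invariant before each coarse step. The agents about to traverse a segment are in the outer bay at its near end, and the agents waiting at a junction are in one of its inner bays.

To simulate the step, advance all traversing agents by $\Lambda-3k-1$ edges, into the outer bays at the far ends. At a place that is not special, advance them by $3k+1$ more edges, which restores the invariant. This takes $\Lambda$ steps. Then treat each special place at which an agent appears, arrives, or departs at this coarse time, while everybody else waits. We do the same at coarse time $0$.

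If the place is not a junction, all agents passing through it come from one side. The agents from the other side first walk, one at a time, to their destinations. Then the remaining arrivals walk, one at a time, to their destinations or to the farthest free vertex of the next outer bay. Finally, the new agents walk to their outer bays in the same way.

If the place is a junction, then a spanning tree of it, together with its bays, contains a $k$-tripod. Gather the agents in one outer bay, moving them one at a time in order of distance from its tip. Let the new agents join them, and shift the group to the center of the tripod to form a stack. Lemma~\ref{lem:stack}, with $p=k$, puts this stack in any order. Running a gathering backward then delivers the agents that end here and puts the others where the invariant requires.

Each such operation takes $O(k^4)$ steps. Each agent causes at most two operations per special place, so there are $O(k^3)$ operations. The makespan is at most $3\Delta\Lambda+O(k^7)\le3D+O(k^7)$.
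\end{proof}

\section{Lower bound}

In this section we prove Theorem~\ref{thm:lower}. An agent that just misses a train on a corridor of length $L$ may have to wait for that train and for an oncoming one. It then needs about $3L$ steps for the corridor. We force this to happen along almost all of some path.

Consider a graph with positive integer edge lengths. A \emph{timetable} gives each direction of each edge a finite set of closed real intervals. Each interval is at least as long as the edge, and intervals of opposite directions have disjoint interiors. A directed path \emph{fits} in $[t,t')$ if its edges can be given intervals of the right directions inside $[t,t')$, each starting no earlier than the previous one ends.

Suppose that $P$ does not fit in $[t,t')$ and $P'$ does not fit in $[t',t'')$. Then no path that contains $P$ and later $P'$ fits in $[t,t'')$.

Call a pair $(X,Y)$ of positive integers \emph{forceable} if, for every $g$, there is a graph with no cycle of fewer than $g$ edges in which every timetable has a path of length at most $X$ that does not fit in $[0,Y)$. By shifting the timetable, the same then holds for every interval $[t,t+Y)$. A single edge shows that $(1,1)$ is forceable. If $(X,Y)$ is forceable, then so is $(sX,sY)$ for every positive integer $s$.

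\begin{lemma}\label{lem:edge}
Let $n$ be a positive integer. For an edge of length $L=nY$ and any timetable, there is an integer $0\le i\le n$ such that one direction of the edge does not fit in $[iY,(i+3n-1)Y)$.
\end{lemma}

\begin{proof}
If some direction has no interval in $[0,3L)$, take $i=0$. Otherwise, pick such an interval for each direction, and let $[a,b]$ be the later one. Then $L\le a<2L$. Let $iY$ be the least multiple of $Y$ greater than $a-L$, so $i\le n$.

An interval of the other direction that starts at time $iY$ or later ends after $a$. Hence it starts no earlier than $b\ge a+L$. It therefore ends no earlier than $a+2L\ge(i-1)Y+3L$.
\end{proof}

We use the following theorem of Erd\H{o}s and Hajnal~\cite{EH}. For all integers $a,K,g\ge2$, there is a finite $a$-uniform hypergraph with no Berge cycle of length less than $g$ in which every $K$-coloring of the vertices has a monochromatic hyperedge.

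\begin{lemma}\label{lem:amplify}
If $(X,Y)$ is forceable, then so is $\bigl(n(X+Y+1),(4n-1)Y\bigr)$ for every positive integer $n$.
\end{lemma}

\begin{proof}
Fix $g$, and let $H$ be a graph that witnesses $(X,Y)$ for this $g$. A \emph{type} is a sequence $(P_0,\dots,P_{4n-2})$ of directed paths of length at most $X$ in $H$. Let $K$ be the number of types.

The \emph{gadget} of a type has a central edge of length $nY$ between two new vertices. For each direction $vv'$ of this edge and each $0\le i\le n$, it has $n$ separate copies of $H$ and $n$ new edges of length $1$. These edges join
\[
P_0,\ \dots,\ P_{i-1},\ vv',\ P_{i+3n-1},\ \dots,\ P_{4n-2}
\]
into one path, where each $P_j$ lies in its own copy. The gadget uses $2n(n+1)$ copies, and contracting them turns it into a tree.

Take the Erd\H{o}s--Hajnal hypergraph with $a=2n(n+1)K$. Replace each of its vertices by a copy of $H$. Divide each hyperedge into $K$ equal parts, one for each type, and build the gadget of that type on the copies in that part.

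Consider a cycle that is not inside one copy. After contracting the copies, its new edges contain a cycle. This cycle cannot stay in one hyperedge, whose gadgets form a forest. So it yields a Berge cycle that is no longer than itself. Hence every cycle has at least $g$ edges.

Given a timetable, color each copy with a type such that, for all $j$, the path $P_j$ in this copy does not fit in $[jY,(j+1)Y)$. Some hyperedge is monochromatic. Consider its gadget for that color, and apply Lemma~\ref{lem:edge} to the central edge. The path built for the resulting direction and index $i$ has length at most $n(X+Y+1)$. It does not fit in $[0,(4n-1)Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that a pair with ratio $Y/X=\beta$ is forceable. By scaling and Lemma~\ref{lem:amplify}, there are forceable pairs with ratios arbitrarily close to $4\beta/(1+\beta)$. Starting from $1$, this map gives $2,\frac83,\frac{32}{11},\dots$, which tends to $3$. So some forceable pair has $Y\ge(3-\eps)X$.

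Take a graph $H$ that witnesses this pair for $g=X+Y+1$. We may assume that $H$ is connected, by adding bridges. Create one agent for each directed path of positive length at most $X$, with the ends of the path as its terminals. This fixes $k$. For a positive integer $s$, obtain $G$ by replacing each edge of length $L$ with a path of $sL$ edges. Then $s\le D\le sX$.

Suppose that there is a schedule of makespan less than $sY$. Whenever an agent moves from one end of a subdivided edge to the other through its interior, record the time interval, divided by $s$. Agents cannot pass each other on a path, so these intervals form a timetable for $H$.

The walk of an agent and the path for which it was created have fewer than $s(X+Y)$ edges in total. By the choice of $g$, their union is a tree. So the agent traverses all subdivided edges of its path, in order. Hence every path of length at most $X$ fits in $[0,Y)$, a contradiction. The makespan is therefore at least $sY\ge(3-\eps)D$.
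\end{proof}

\section{Conclusion and open questions}

On every graph, $k$ transient agents can be routed in $k+O(D)$ steps. The coefficient of $k$ is optimal. The coefficient of $D$ must be at least $3$, and $3$ is attainable if the additive term may be polynomial in $k$. We leave the following questions open.

\begin{itemize}
\item \textbf{Both coefficients at once.} Our proofs do not give the two optimal coefficients in one bound. Is the minimum makespan always at most $3D+k$, or at least $3D+O(k)$?
\item \textbf{Restricted graph classes.} The graphs in Theorem~\ref{thm:lower} come from a Ramsey construction. Does the bound $2D+k$ hold on trees or on planar graphs?
\item \textbf{Approximation.} Since $D$ is a lower bound on the makespan, Theorem~\ref{thm:main} gives a constant-factor approximation when $k=O(D)$. Is there one for all instances?
\end{itemize}

\end{document}
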